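# Surge prices as a salary: a short proof of the Garg–Nazerzadeh theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg and Nazerzadeh proved that, in a ride-hailing market that switches at random between surge and non-surge, there are simple prices under which a driver's best policy is to accept every trip. We give a short, self-contained proof of their full theorem. The idea is to price each trip as the expected salary of a fictitious employee during that trip, plus a bonus. For a suitable salary, the driver should accept exactly the trips with positive bonus. The two parts of the theorem come from two choices of bonus. The same proof replaces the constant in the theorem by the best possible one.

## 1. The model and the theorem

We use the model of [1]. The state of the world $X(t)\in\{1,2\}$ is a continuous-time Markov chain, and state 2 is *surge*. The chain jumps from 1 to 2 at rate $\alpha>0$ and from 2 to 1 at rate $\beta>0$. Put $\kappa=\alpha+\beta$. Let $q_i(\tau)$ be the probability that the chain, started in $i$, is in the other state at time $\tau$. The forward equations $q_1'=\alpha-\kappa q_1$ and $q_2'=\beta-\kappa q_2$ give
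$$
q_1(\tau)=\frac{\alpha}{\kappa}(1-e^{-\kappa\tau}),\qquad q_2(\tau)=\frac{\beta}{\kappa}(1-e^{-\kappa\tau}).
$$

A driver is either open or busy. While open in state $i$, she receives trip requests at Poisson rate $\lambda_i>0$. Their lengths are independent with law $F_i$ on $(0,\infty)$. This law has no atoms and has finite mean. (The finite mean is implicit in [1], whose constant $C$ involves it.) Write $\Lambda_i=\lambda_iF_i$. If she accepts a trip of length $\tau$ in state $i$, she is busy for time $\tau$ and is paid $w_i(\tau)$. Prices $w_i$ are always $F_i$-integrable.

A *policy* is a pair $\sigma=(\sigma_1,\sigma_2)$ of measurable sets, where $\sigma_i$ is the set of lengths accepted in state $i$. Policies that differ by $F_i$-null sets are identified. A policy is *optimal* if it maximizes the long-run pay per unit time, $R(w,\sigma)$. Prices are *incentive compatible* (IC) if accepting every trip is optimal. Only open sets $\sigma_i$ are allowed in [1]. The optimal policies we construct are open, so our results hold under either convention.

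The *earning rate in state $i$* of a driver who accepts the set $A$ in that state is
$$
r_i(A)=\frac{\int_A w_i\,d\Lambda_i}{1+\int_A\tau\,d\Lambda_i},\qquad\text{and we write}\quad r_i=r_i((0,\infty)).
$$
As in [1, §2.3], prices *meet the targets* $R_1,R_2$ if $r_1=R_1$ and $r_2=R_2$.

Integrals without a domain are over $(0,\infty)$. Define
$$
T_i=1+\int\tau\,d\Lambda_i,\qquad Q_1=\alpha+\int q_1\,d\Lambda_1,\qquad Q_2=\beta+\int q_2\,d\Lambda_2,
$$
$$
D=\alpha T_1-Q_1,\qquad H=\alpha T_2+Q_2,\qquad C=1-\frac1{T_1}\cdot\frac{Q_2D+Q_1H}{Q_2D+\alpha H}.
$$
Call prices *structured* if
$$
w_i(\tau)=m_i\tau+z_iq_i(\tau)\qquad\text{with } m_1,m_2,z_2\ge0 .
$$

**Theorem** (Garg and Nazerzadeh [1, Theorem 3]). *Let $0\le R_1<R_2$.*

**(a)** *There are structured prices meeting the targets for which the unique optimal policy is $\sigma_1=(0,\ell)$, $\sigma_2=(0,\infty)$, for some $\ell\in[0,\infty]$.*

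**(b)** *We have $C\in[0,1)$. If $R_1/R_2>C$, there are structured prices meeting the targets for which the unique optimal policy is to accept every trip.*

## 2. Previous work and what is new

The proof in [1, Appendix D] has four stages.

1. A renewal calculation gives an explicit formula for $R(w,\sigma)$.
2. This formula is differentiated with respect to the endpoints of the intervals that make up $\sigma_i$.
3. A general lemma on set functions, proved by approximating open sets and then moving and merging intervals, turns the signs of these derivatives into optimality statements.
4. Two systems of inequalities in $m_i,z_i$ are derived to make the derivatives positive at every policy. They are then reconciled with the targets.

Garg [2] reports a Lean formalization of [1], produced by a workflow that follows a paper's proofs where possible. I have not examined its source code. I know of no other proof of the theorem and of no improvement of $C$.

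**What is new.** Sections 3 and 4 prove the theorem from one identity and two explicit choices of prices. They need no formula for the time the driver spends in each state, no derivatives with respect to policies, no interval manipulations and no systems of inequalities. Nor do they solve an optimality equation: we choose the driver's gain from each trip first and read off the prices. No result of [1] is used. The tools are basic properties of finite Markov chains, the strong law of large numbers and the intermediate value theorem.

The proof also gives more. Part (b) holds with $C$ replaced by the strictly smaller constant
$$
C_*=\frac{T_2D}{T_1H},
$$
and Section 5 shows that no continuous prices, of any form, are IC when $R_1/R_2<C_*$. In part (a) we get $z_1=0$, and $\ell>0$ whenever $R_1>0$.

**Credit for ideas.** Accepting a job when its pay exceeds its opportunity cost is classical; see Lippman and Ross [3] and Kamble [4] for one state, and Ma, Fang and Parkes [5] for ride-hailing prices. Condition (2) below is a reservation-wage equation in the style of McCall [6]. Our lemma is a form of the verification argument of average-reward dynamic programming [7], and is akin to potential-based reward shaping [8].

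The expected surge times $p_i$ used below appear as intuition in [1, §4.3]. There, the opportunity cost during the trip is said to need a correction for continuation values. Our observation is that no correction is needed if time is valued at suitable rates $b_i$, which are not the targets $R_i$.

## 3. The salary lemma

Fix real numbers $b_1,b_2$. Imagine an employee who is paid at rate $b_{X(t)}$ at all times. Whatever the driver does, the employee's long-run pay rate is $\bar b=(\beta b_1+\alpha b_2)/\kappa$. Write the price of a trip as the employee's expected pay during that trip, plus a *bonus* $s_i$, which may be negative:
$$
w_i(\tau)=v_i(\tau)+s_i(\tau),\qquad v_i(\tau)=\mathbb E\Big[\int_0^\tau b_{X(t)}\,dt\;\Big|\;X(0)=i\Big].
$$

**Lemma.** *For every policy $\sigma$ there are numbers $u_1(\sigma),u_2(\sigma)>0$ such that, almost surely,*
$$
R(w,\sigma)=\bar b+\sum_{i}u_i(\sigma)\Big(\int_{\sigma_i}s_i\,d\Lambda_i-b_i\Big).\tag{1}
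$$
*In particular, suppose that for both $i$ we have $s_i\ne0$ almost everywhere and*
$$
b_i=\int \max(s_i,0)\,d\Lambda_i.\tag{2}
$$
*Then the unique optimal policy is $\sigma_i=\{\tau:s_i(\tau)>0\}$.*

*Proof.* Run a clock only while the driver is open, so that trips become instantaneous. By the strong Markov property, the state of the world on this clock is again a Markov chain. Its jump rates are $\alpha+\int_{\sigma_1}q_1\,d\Lambda_1$ and $\beta+\int_{\sigma_2}q_2\,d\Lambda_2$. Both are positive and finite, so a long-run fraction $\nu_i>0$ of open time is spent in state $i$.

During the open time spent in state $i$, accepted trips arrive as a Poisson process with intensity $\Lambda_i$ restricted to $\sigma_i$. These trips, each taken together with the path of $X$ during it, are independent and identically distributed.

While waiting in state $i$, the driver falls behind the employee at rate $b_i$. On a trip of length $\tau$ begun in state $i$, she gains $s_i(\tau)$ on the employee in expectation. By the strong law of large numbers, her lead over the employee and the elapsed real time, each divided by the elapsed open time, converge respectively to
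$$
\sum_i\nu_i\Big(\int_{\sigma_i}s_i\,d\Lambda_i-b_i\Big)
\qquad\text{and}\qquad
L=\sum_i\nu_i\Big(1+\int_{\sigma_i}\tau\,d\Lambda_i\Big).
$$
Dividing gives (1) with $u_i=\nu_i/L$. A trip still in progress does not affect the limit, because the $n$th term of an integrable i.i.d. sequence is almost surely $o(n)$.

Under (2), each bracket in (1) is at most zero. When $s_i\neq0$ almost everywhere, the bracket vanishes exactly when $\sigma_i=\{s_i>0\}$ up to a null set. So that policy earns $\bar b$, and every other policy earns less. ∎

## 4. Proof of the theorem

Multiplying both prices by a positive constant scales $r_1$ and $r_2$. It preserves the structured form and the optimal policies. So it suffices to obtain $r_2>0$ and the right ratio $r_1/r_2$.

**The salary.** Take $b_1=a$ and $b_2=a+1$, with $a\ge0$ to be chosen. Then $v_i(\tau)=a\tau+p_i(\tau)$, where $p_i(\tau)$ is the expected surge time during a trip of length $\tau$ begun in state $i$. Integrating the forward equations gives
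$$
p_1(\tau)=\int_0^\tau q_1(t)\,dt=\frac{\alpha\tau-q_1(\tau)}{\kappa},\qquad
p_2(\tau)=\int_0^\tau(1-q_2(t))\,dt=\frac{\alpha\tau+q_2(\tau)}{\kappa}.\tag{3}
$$
Substituting $w_i=a\tau+p_i+s_i$ into $r_i=\int w_i\,d\Lambda_i/T_i$ gives
$$
r_i=a+\theta_i+\frac1{T_i}\Big(\int s_i\,d\Lambda_i-b_i\Big),\tag{4}
$$
where, by (3),
$$
\theta_1=\frac{\int p_1\,d\Lambda_1}{T_1}=\frac{D}{\kappa T_1},\qquad
\theta_2=\frac{1+\int p_2\,d\Lambda_2}{T_2}=\frac{H}{\kappa T_2}.
$$
Thus $0<\theta_1<\alpha/\kappa<\theta_2$ and $\theta_1/\theta_2=C_*$.

**The surge bonus.** In both parts take
$$
s_2(\tau)=\frac{(a+1)\,\tau}{T_2-1}.
$$
This bonus is positive and satisfies (2). By (4), $r_2=a+\theta_2>0$. By (3), $w_2$ has the structured form with $m_2>0$ and $z_2=1/\kappa>0$. It remains to choose $a$ and $s_1$.

**Part (b).** For $a>0$ take
$$
s_1(\tau)=\frac{a\,\tau}{T_1-1}.
$$
This bonus is also positive and satisfies (2). By the lemma, accepting every trip is the unique optimal policy. By (3), $w_1$ has the structured form with $m_1>0$. By (4),
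$$
\frac{r_1}{r_2}=\frac{a+\theta_1}{a+\theta_2},\tag{5}
$$
which takes every value in $(C_*,1)$ as $a$ ranges over $(0,\infty)$.

To compare the constants, substitute $Q_1=\alpha T_1-D$ and $Q_2=H-\alpha T_2$ to get
$$
Q_2D+Q_1H=\alpha(T_1H-T_2D)=\alpha T_1H(1-C_*).
$$
Hence
$$
1-C=(1-C_*)\,\frac{\alpha H}{\alpha H+Q_2D}.
$$
Since $D=\kappa T_1\theta_1>0$, we have $0<C_*<C<1$. This proves (b).

**Part (a).** For $c\ge0$ take
$$
s_1(\tau)=c\tau-p_1(\tau),\qquad a=\int\max(s_1,0)\,d\Lambda_1 .
$$
Then (2) holds by definition, and $w_1(\tau)=(a+c)\tau$ has the structured form with $m_1\ge 0$ and $z_1=0$.

The quotient $p_1(\tau)/\tau$ is the average of $q_1$ over $[0,\tau]$. It therefore increases strictly from $0$ and stays below $1$. So there is an $\ell\in[0,\infty]$ such that $s_1$ is positive on $(0,\ell)$ and negative on $(\ell,\infty)$, and $\ell>0$ if $c>0$. Since $F_1$ has no atoms, the lemma shows that the unique optimal policy is $\sigma_1=(0,\ell)$, $\sigma_2=(0,\infty)$.

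The number $a$ is a Lipschitz function of $c$, so
$$
\frac{r_1}{r_2}=\frac{a+c}{a+\theta_2}\Big(1-\frac1{T_1}\Big)\tag{6}
$$
is continuous in $c$. At $c=0$ we have $a=0$, and the ratio is $0$. For $c\ge1$ the bonus $s_1$ is positive everywhere, so (5) holds again and $a\ge(c-1)(T_1-1)$. Hence the ratio tends to $1$ as $c\to\infty$. By the intermediate value theorem it takes every value in $[0,1)$. This proves (a). ∎

## 5. Complements

The proof of the theorem is complete. This section records what else the same argument gives.

### 5.1 All IC prices, and sharpness of $C_*$

Given targets $0\le R_1<R_2$, choose the unit of money so that $R_2-R_1=\theta_2-\theta_1$. Then there is a unique real number $a$ with $R_i=a+\theta_i$ for both $i$. It has the same sign as $R_1/R_2-C_*$, because $\theta_2R_1-\theta_1R_2=a(\theta_2-\theta_1)$.

**Proposition.**

1. *Continuous prices meeting the targets are IC if and only if $w_i(\tau)\ge a\tau+p_i(\tau)$ for $F_i$-almost every $\tau$ and both $i$.*
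2. *Such prices exist if and only if $R_1/R_2\ge C_*$.*
3. *If $R_1/R_2>C_*$, then under any structured IC prices meeting the targets, accepting every trip is the unique optimal policy.*

*Proof.* Put $b_1=a$, $b_2=a+1$ and $s_i=w_i-a\tau-p_i$. Identities (1) and (4) hold for every real $a$. By (4), meeting the targets means that $\int s_i\,d\Lambda_i=b_i$. So (1) becomes
$$
R(w,\sigma)=\bar b-\sum_iu_i(\sigma)\int_{(0,\infty)\setminus\sigma_i}s_i\,d\Lambda_i .
$$
Accepting everything earns $\bar b$, and this is optimal if both $s_i\ge0$ almost everywhere. Otherwise $F_i\{s_i\le-\varepsilon\}>0$ for some $i$ and some $\varepsilon>0$. Rejecting just those trips earns more than $\bar b$, and the set of accepted trips is open. This proves statement 1.

IC prices therefore require $a=\int s_1\,d\Lambda_1\ge0$. Conversely, for $a\ge0$ the bonuses $s_i=b_i\tau/(T_i-1)$ are nonnegative and meet the targets. This proves statement 2.

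For statement 3, we have $\int s_i\,d\Lambda_i=b_i>0$, so $s_i$ is not identically zero. For structured prices, $s_i(\tau)/\tau$ is an affine function of the strictly decreasing function $q_i(\tau)/\tau$. Hence $s_i$ has at most one zero in $(0,\infty)$. With statement 1 this gives $s_i>0$ almost everywhere, and the lemma gives uniqueness. ∎

**Example.** Let $\lambda_1=\lambda_2=12$, $\alpha=1$ and $\beta=4$, with exponential trip lengths of mean $1/3$. Then $T_1=T_2=5$, $Q_1=5/2$ and $Q_2=10$. So $C=11/16$, while $C_*=1/6$. The targets $R_1=1/2$, $R_2=1$ lie outside the IC range of [1]. Our construction with $a=2/5$ meets them with the IC prices
$$
w_1(\tau)=0.7\,\tau-0.2\,q_1(\tau),\qquad w_2(\tau)=0.95\,\tau+0.2\,q_2(\tau).
$$

### 5.2 Targets measured at the optimal policy

In part (a), one might instead require $r_1((0,\ell))=R_1$, so that the target is the rate the driver actually earns (compare [1, Appendix A.2]). The same family of prices achieves this.

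In (6), replace $T_1$ by $1+\int\tau\,\mathbf 1\{p_1(\tau)<c\tau\}\,d\Lambda_1$. This quantity is continuous in $c$ by dominated convergence, because $p_1(\tau)=c\tau$ for at most one $\tau>0$ and $F_1$ has no atoms. The ratio is unchanged at $c=0$ and for $c\ge1$, so it again takes every value in $[0,1)$.

### 5.3 The standing assumptions of the model

The prices of Section 4 are continuous, nonnegative and of at most linear growth. They also make state 2 a surge state in the sense of [1, §2.2.2], namely that some earning rate in state 2 exceeds every earning rate in state 1. Indeed, $\int_As_1\,d\Lambda_1\le a$ and $p_1(\tau)\le\alpha\tau/\kappa$, so for every $A$,
$$
r_1(A)\le a+\alpha/\kappa<a+\theta_2=r_2 .
$$

### 5.4 More than two states

The lemma holds for any finite irreducible chain $X$, with $\bar b$ the stationary mean of $b$. The proof is the same: the jump rates on the open clock are at least those of $X$, so that chain is also irreducible. Consequently, for any positive salary rates $b_i$, the prices
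$$
w_i(\tau)=v_i(\tau)+\frac{b_i\,\tau}{T_i-1}
$$
make accepting every trip the unique optimal policy. No closed form for the transition probabilities is needed. That closed form is identified in [1, §4.1] as the main hurdle to treating more states.
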